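\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}

\title{A short proof of Wu's theorem on positively curved Finsler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip=6pt
\maketitle

\begin{abstract}
Wu proved that a vector bundle $E$ carries a convex, strongly pseudoconvex, Kobayashi positive Finsler metric whenever some $S^kE^*$ has a Griffiths negative $L^2$-metric. We give a short self-contained proof. It uses H\"older's inequality and the first derivatives of a Legendre transform. It needs no perturbation of the metric, no Levi signatures, and no appeal to the duality theorem of Sommese and Demailly.
\end{abstract}

\section{Introduction}

Let $E\to X$ be a holomorphic vector bundle of rank $r$, where $X$ is a compact complex manifold. We write $P(E)$ for the bundle of lines in $E$, and $E^\circ$ for the complement of the zero section. Kobayashi \cite{Kob75} characterized the ampleness of $E$ by the existence of a negatively curved Finsler metric on $E^*$, and asked whether a positively curved Finsler metric on $E$ would serve as well. Feng, Liu and Wan \cite{FLW} showed that such a metric forces ampleness. The converse was recently disproved by Liu and Wan \cite{LW}, following Du and Xie's counterexample to the Griffiths conjecture \cite{DX}.

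A sufficient condition for positive curvature was found by Wu \cite{Wu22}. Fix a smooth Hermitian metric $h$ on $O_{P(E)}(1)$ and a smooth family $\omega_z$ of Hermitian metrics on the fibers $P(E_z)$. Viewing elements of $S^kE_z^*$ as sections of $O_{P(E_z)}(k)$, set
\begin{equation}\label{L2}
H_k(s,t)=\int_{P(E_z)}h^k(s,t)\,\omega_z^{r-1}.
\end{equation}

\begin{theorem}[{\cite[Theorem 1]{Wu22}}]\label{main}
Suppose that $H_k$ is Griffiths negative for some $k\geq1$. Then:
\begin{enumerate}
\item[(a)] there is a convex Finsler metric on $E^*$ that is strongly plurisubharmonic on $(E^*)^\circ$;
\item[(b)] there is a convex, strongly pseudoconvex Finsler metric on $E$ whose Kobayashi curvature is positive.
\end{enumerate}
\end{theorem}

For (a), Wu uses the metric $M(\xi)=H_k(\xi^k,\xi^k)^{1/2k}$, and so do we. His proof of (b) has four further steps. He perturbs $M$ to make it strongly convex. He applies the theorem of Sommese \cite{Som} and Demailly \cite[Theorem 2.5]{Dem} to find the transversal Levi signature of the dual metric. He converts this into the signature of a curvature form on $P(E)$. Finally, he uses Kobayashi's description of positivity by that signature. The same route is taken in \cite{WuIII}.

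Two observations replace these steps. First, by H\"older's inequality, $M^2$ is a maximum of positive definite Hermitian forms, so $M$ is strongly convex as it stands. Second, if $\xi\in E_z^*$ and $\zeta\in E_z$ correspond under the Legendre map, then the horizontal vectors of $M$ and of its dual are cut out by the same equations,
\[
d\bar z=d\bar\xi=d\bar\zeta=0.
\]
The two Kobayashi curvatures are then seen at once to be opposite. Thus the metric in (b) is simply the dual norm of $M$.

The first observation is the classical $2$-convexity of $L^p$ for $p\geq2$. The change of sign under duality is the result of Sommese and Demailly, and what we offer is a short proof of it. That proof is in the spirit of Lempert's use of Legendre maps for the complex Monge--Amp\`ere equation \cite{Lem}. A close precedent is \cite[Corollary 6]{BCKR}, where the gradient map carries the leaves of a Monge--Amp\`ere foliation to those of the Legendre transform. This corresponds to the case of zero curvature.

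For completeness we also derive Wu's main application. It plays no part in the proof of Theorem \ref{main}.

\begin{corollary}[{\cite[Corollary 2]{Wu22}}]\label{cor}
A bundle that carries a strongly pseudoconvex Kobayashi positive Finsler metric also carries one that is convex.
\end{corollary}

Section \ref{review} recalls the definitions, and Section \ref{proofs} contains the proofs.

\section{Finsler metrics and their curvature}\label{review}

\subsection{Finsler metrics}

A Finsler metric on $E$ is a continuous function $F$ on $E$, smooth and positive on $E^\circ$, with $F(z,\lambda\zeta)=|\lambda|F(z,\zeta)$ for $\lambda\in\mathbb C$. Put $G=F^2$. We use holomorphic coordinates $z_\alpha$ on $X$ and fiber coordinates $\zeta_i$ given by a holomorphic frame. Greek subscripts on a function denote derivatives in the base, and Latin subscripts denote derivatives in the fiber. Homogeneity gives Euler's identities
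\begin{equation}\label{euler}
\sum_i\zeta_iG_i=G,\qquad \sum_i\zeta_iG_{i\bar j}=G_{\bar j},\qquad \sum_i\zeta_iG_{i\bar jl}=0.
\end{equation}
The Levi form of a real function $u$ on a $(1,0)$-vector $V$ is written $L_u(V)=\partial\bar\partial u(V,\bar V)$.

We call $F$ \emph{convex} if it is a norm on each fiber, \emph{strongly pseudoconvex} if $(F_{i\bar j})>0$ on $E^\circ$, and \emph{strongly convex} if the fiberwise real Hessian of $G$ is positive definite on $E^\circ$.

Strong convexity implies strong pseudoconvexity. Indeed, adding the real Hessians in the directions $\eta$ and $\sqrt{-1}\eta$ shows that $(G_{i\bar j})>0$. Then (\ref{euler}) and the Cauchy--Schwarz inequality give $(G_iG_{\bar j})\leq G\,(G_{i\bar j})$, so
\[
(F_{i\bar j})=\Big(\frac{G_{i\bar j}}{2F}-\frac{G_iG_{\bar j}}{4F^3}\Big)\geq\frac{(G_{i\bar j})}{4F}>0.
\]

\subsection{Kobayashi curvature}

For strongly pseudoconvex $F$, the matrix $(G_{i\bar j})$ is a Hermitian metric on the pull-back of $E$ to $P(E)$. Let $(G^{\bar ji})$ be its inverse. The \emph{Kobayashi curvature} $\Psi_F$ is the component of the Chern curvature of this metric along the tautological line \cite{Kob75,Kob96}. With summation over repeated indices,
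\begin{align*}
G\,\Psi_F&=\zeta_i\bar\zeta_j\big(-\partial\bar\partial G_{i\bar j}+G^{\bar lm}\,\partial G_{i\bar l}\wedge\bar\partial G_{m\bar j}\big)\\
&=-\big(G_{\alpha\bar\beta}-G_{\alpha\bar l}G^{\bar lm}G_{m\bar\beta}\big)\,dz_\alpha\wedge d\bar z_\beta .
\end{align*}
The second line follows from (\ref{euler}), its derivatives and their conjugates. The metric is \emph{Kobayashi positive} if $\Psi_F(v,\bar v)>0$ at each $(z,\zeta)\in E^\circ$ for all nonzero $v\in T^{1,0}_zX$.

The \emph{horizontal lift} of $v$ at $(z,\zeta)$ is the unique $(1,0)$-vector $V$ over $v$ that is orthogonal to the fiber for the Levi form of $G$. In other words, it is the complex tangent vector with
\begin{equation}\label{hor}
Vz_\alpha=v_\alpha,\qquad V\bar z_\alpha=V\bar\zeta_j=VG_{\bar j}=0\qquad\text{for all }\alpha,j.
\end{equation}
Its fiber components are $V\zeta_m=-\sum_{\alpha,l} v_\alpha G_{\alpha\bar l}G^{\bar lm}$. The formula above therefore reads
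\begin{equation}\label{curv}
-G\,\Psi_F(v,\bar v)=\sum_\beta\bar v_\beta\,VG_{\bar\beta}=L_G(V).
\end{equation}

\section{Proofs of Theorem \ref{main} and Corollary \ref{cor}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
A vector $\xi\in E_z^*$ is a section of $O_{P(E_z)}(1)$, with pointwise length $|\xi|_h$. Define a Finsler metric $M$ on $E^*$, and its square $U$, by
\[
N(\xi)=H_k(\xi^k,\xi^k)=\int_{P(E_z)}|\xi|_h^{2k}\,\omega_z^{r-1},\qquad M=N^{1/2k},\qquad U=N^{1/k}.
\]

\emph{Convexity.} For $0\neq\eta\in E_z^*$, consider the Hermitian form
\[
Q_\eta(\xi)=N(\eta)^{\frac1k-1}\int_{P(E_z)}|\xi|_h^2\,|\eta|_h^{2k-2}\,\omega_z^{r-1}.
\]
It is positive definite, because a nonzero linear form vanishes only on a hyperplane. H\"older's inequality gives $Q_\eta(\xi)\leq U(\xi)$, with equality at $\xi=\eta$. Hence $M=\max_\eta Q_\eta^{1/2}$ is a norm. Moreover, $U-Q_\eta$ has a minimum at $\eta$, so the real Hessian of $U$ at $\eta$ is at least that of $Q_\eta$. Thus $M$ is strongly convex.

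\emph{Plurisubharmonicity.} Regard $s=\xi^k$ as a nowhere vanishing holomorphic section of the pull-back of $S^kE^*$ to $(E^*)^\circ$. Let $D$ be the pulled back Chern connection of $H_k$, and let $\Theta$ be the curvature of $H_k$. If $W\neq0$ is a $(1,0)$-vector lying over $v$, then
\[
WN=H_k(D_Ws,s),\qquad L_N(W)=\|D_Ws\|^2-H_k(\Theta(v,\bar v)s,s).
\]
Put $c=1/2k$. Since $|WN|^2\leq N\|D_Ws\|^2$,
\begin{align*}
L_M(W)&=cN^{c-1}\big(L_N(W)-(1-c)|WN|^2/N\big)\\
&\geq cN^{c-1}\big(c\|D_Ws\|^2-H_k(\Theta(v,\bar v)s,s)\big).
\end{align*}
If $v\neq0$, this is positive by Griffiths negativity. If $v=0$, then $W$ is a nonzero element of $E_z^*$, and $D_Ws=k\xi^{k-1}W\neq0$, so it is again positive. This proves (a).

It follows that $U=M^2$ is strongly plurisubharmonic too. By (\ref{curv}), applied on $E^*$, the curvature $\Psi_M$ is negative. Lemma \ref{dual} below now gives (b).
\end{proof}

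\begin{lemma}\label{dual}
Let $M$ be a strongly convex Finsler metric on $E^*$, and let
\[
F(z,\zeta)=\max_{M(z,\xi)=1}|\langle\xi,\zeta\rangle|
\]
be the dual norm on $E$. Then $F$ is a convex and strongly convex (hence strongly pseudoconvex) Finsler metric. Moreover, there is a diffeomorphism $(E^*)^\circ\to E^\circ$ over $X$ such that $\Psi_F=-\Psi_M$ at corresponding points.
\end{lemma}

\begin{proof}
Put $U=M^2$ and $G=F^2$, and use dual frames, so that $\langle\xi,\zeta\rangle=\sum\xi_j\zeta_j$. Maximizing first over each complex line in $E_z^*$ shows that
\begin{equation}\label{leg}
G(z,\zeta)=\max_{\xi}\big(2\re\langle\xi,\zeta\rangle-U(z,\xi)\big).
\end{equation}
The function being maximized is strictly concave. For $\zeta\neq0$ its maximum is positive, so it is attained at a single $\xi\neq0$, characterized by $\zeta_j=U_j(z,\xi)$. Conversely, each $\xi\neq0$ arises from a nonzero $\zeta$, since $\sum\xi_jU_j=U>0$.

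The Legendre map $(z,\xi)\mapsto(z,\zeta)$ is thus a bijection $(E^*)^\circ\to E^\circ$. Its derivative along the fibers is the real Hessian of $U$, under the pairing $2\re\langle\,,\rangle$, so it is a diffeomorphism. Consequently $F$ is smooth on $E^\circ$, and by homogeneity it is continuous on $E$.

Identify $(E^*)^\circ$ with $E^\circ$, as smooth manifolds, by this map. Then $G=2\re\langle\xi,\zeta\rangle-U=U$. When we differentiate the middle expression, the terms in $d\xi$ and $d\bar\xi$ cancel. We obtain
\begin{equation}\label{first}
\zeta_j=U_j,\qquad \xi_j=G_j,\qquad G_{\bar\beta}=-U_{\bar\beta},
\end{equation}
where the derivatives of $U$ are taken in the coordinates $(z,\xi)$ and those of $G$ in $(z,\zeta)$. The first two identities say that the fiberwise gradient maps of $U$ and $G$ are inverse to each other. Their real Hessians are therefore inverse to each other, and $F$ is strongly convex. It is convex because it is a dual norm.

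Now let $V$ be the horizontal lift of $v$ for $M$. Since $U_{\bar j}=\bar\zeta_j$, its defining equations (\ref{hor}) are
\[
Vz_\alpha=v_\alpha,\qquad V\bar z_\alpha=V\bar\xi_j=V\bar\zeta_j=0 .
\]
Since $\bar\xi_j=G_{\bar j}$, these are also the equations of the horizontal lift of $v$ for $F$. Hence, by (\ref{curv}) and (\ref{first}),
\[
G\,\Psi_F(v,\bar v)=-\sum_\beta\bar v_\beta\,VG_{\bar\beta}=\sum_\beta\bar v_\beta\,VU_{\bar\beta}=-U\,\Psi_M(v,\bar v).
\]
As $G=U$, the lemma follows.
\end{proof}

This completes the proof of Theorem \ref{main}. For the corollary we follow the plan of \cite{Wu22}, which draws on \cite{Ber,LSY}, and show that $H_k$ is Griffiths negative for large $k$. We differentiate the fiber integral along horizontal lifts, a standard device (see for example \cite{Sch}).

\begin{proof}[Proof of Corollary \ref{cor}]
Let $F$ be the given metric and $h$ the metric it induces on $O_{P(E)}(1)$, whose curvature is $\partial\bar\partial\log G$. Choose any smooth family $\omega_z$.

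Work over a coordinate chart on which $E$ is trivial, and let $v$ be a constant $(1,0)$-vector field of Euclidean length one. Its horizontal lift $V$ is $\mathbb C^*$-invariant, so it descends to $P(E)$. By (\ref{euler}) and (\ref{hor}), $VG=V(\sum\bar\zeta_jG_{\bar j})=0$. Thus (\ref{curv}) gives $L_{\log G}(V)=-\Psi_F(v,\bar v)$. For a local holomorphic section $s$ of $S^kE^*$, the function $f=h^k(s,s)$ on $P(E)$ therefore satisfies
\[
Vf=h^k(D_Vs,s),\qquad L_f(V)=|D_Vs|^2+k\Psi_F(v,\bar v)f,
\]
where $D$ is now the Chern connection of $h^k$.

The field $V-v$ is tangent to the compact fibers. Integration by parts gives a smooth function $a$ such that $v\int g\,\omega_z^{r-1}=\int(V+a)g\,\omega_z^{r-1}$ for all smooth $g$. Also $V\bar Vf=L_f(V)+Yf$, where $Y$ is a vector field that does not depend on $f$ and is tangent to the fibers because $v$ is constant. Integrating $Yf$ by parts, we get
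\begin{align*}
L_{H_k(s,s)}(v)&=\int_{P(E_z)}(V+a)(\bar V+\bar a)f\,\omega_z^{r-1}\\
&=\int_{P(E_z)}\Big(|D_Vs+as|^2+\big(k\Psi_F(v,\bar v)+b\big)f\Big)\,\omega_z^{r-1}.
\end{align*}
Here $b$ is a real function, continuous in $v$ and in the point of $P(E)$, and independent of $k$ and $s$.

Cover $X$ by finitely many compact subsets of such charts. For large $k$ we have $k\Psi_F(v,\bar v)+b>0$ over all of them, so $L_{H_k(s,s)}(v)>0$ wherever $s\neq0$. At any point we may choose $s$ with a prescribed nonzero value and with vanishing covariant derivative for $H_k$. Then $L_{H_k(s,s)}(v)=-H_k(\Theta(v,\bar v)s,s)$ there. Hence $H_k$ is Griffiths negative, and Theorem \ref{main} applies.
\end{proof}

\end{document}
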